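# Sharp partition theorems for orthogonal polygons: holes and arbitrary piece size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Győri and Mezei proved that every simple orthogonal $n$-gon can be partitioned into $\lfloor(3n+4)/16\rfloor$ orthogonal polygons with at most 8 vertices. We extend this theorem in both directions they left open. We prove their proposed bound $\lfloor(3n+4h+4)/16\rfloor$ for polygons with $h$ holes, and show that it is sharp for all $n$ and $h$. For simple polygons we determine the sharp bound for every piece size. For 12-vertex pieces it is $\lfloor(3n+4)/22\rfloor$.

## 1. Introduction

A *piece* is a simple orthogonal polygon. The best previous results that I know of are these.

* Győri [3] and O'Rourke [9] partitioned every simple orthogonal $n$-gon into $\lfloor n/4\rfloor$ pieces with at most 6 vertices.
* Győri and Mezei [5] partitioned it into $\lfloor(3n+4)/16\rfloor$ pieces with at most 8 vertices, strengthening Aggarwal's mobile guard theorem [1].
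* Győri, Hoffmann, Kriegel and Shermer [4] partitioned polygons in general position into $\lfloor n/6\rfloor$ pieces with at most 10 vertices. They showed that $\lfloor n/(d+4)\rfloor$ $T_d$-guards (trees of diameter $d$) suffice for a simple orthogonal polygon, which is sharp for even $d$. They also showed that $\lfloor(3n+4h+4)/16\rfloor$ mobile guards suffice when there are $h$ holes.

Two problems are posed in [5] and repeated in [8]: prove the last bound for *partitions* into 8-vertex pieces, and find a sharp theorem for 12-vertex pieces. We solve both, without general position assumptions.

**Theorem A.** Every orthogonal polygon with $n$ vertices and $h$ holes can be partitioned into at most
$$\left\lfloor\frac{3n+4h+4}{16}\right\rfloor$$
pieces with at most 8 vertices. This is sharp for all $h\ge0$ and all even $n\ge4h+4$.

**Theorem B.** Let $k\ge3$. Every simple orthogonal $n$-gon can be partitioned into at most $\max\{1,g_k(n)\}$ pieces with at most $2k$ vertices, where
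$$g_k(n)=\left\lfloor\frac{3n+4}{3k+4}\right\rfloor\ \ (k\text{ even}),\qquad g_k(n)=\left\lfloor\frac n{k+1}\right\rfloor\ \ (k\text{ odd}).$$
This is sharp for all even $n\ge4$.

The theorem of [5] is the case $h=0$ of Theorem A and the case $k=4$ of Theorem B. Our proofs do not use it. The new results are Theorem A for $h\ge1$ and the upper bound in Theorem B for all even $k\ge6$. The odd case, at least in general position, and the hole-free examples essentially go back to [1, 4]. We prove them for completeness.

By the bound from [4], one $T_d$-guard covers a piece with at most $2d+6$ vertices. Theorem B therefore also improves that guard bound to $\max\{1,\lfloor(3n+4)/(3d+13)\rfloor\}$ for every odd $d\ge3$.

Induction by straight and L-shaped cuts with suitable residues comes from [3, 5]. Working on surfaces follows [7]. Section 5 is a geometric analogue of the theorem of Jünger, Reinelt and Pulleyblank [6] on partitioning 2-edge-connected graphs into connected triples of edges.

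## 2. Domains, stacks and cuts

### Domains

A *domain* is a connected surface obtained from finitely many axis-parallel rectangles with disjoint interiors by gluing along some common boundary segments. All boundary angles must be $\pi/2$, $\pi$ or $3\pi/2$. Thus two boundary edges may be the two banks of a slit.

If a domain has $n$ vertices and $h+1$ boundary components, its *weight* and *size* are
$$w=n/2+h-1,\qquad \sigma=w-h/3 .$$
It is a *disc* if $h=0$. Every boundary component has at least four vertices, so $w\ge3h+1$. In particular, domains of size less than $11/3$ are discs.

Decompose a domain into rectangles whose vertical sides lie on the boundary. They are glued along horizontal segments, called *doors*. Each end of a door is a corner of at least one of its two rectangles. The end is *flush* if it is a corner of both. Doors on the same side of a rectangle are disjoint.

Suppose there are $N$ rectangles and $D$ doors, and door $d$ has $\varphi(d)$ flush ends. Then $n=4N-2\sum\varphi(d)$ and $h=D-N+1$, so
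$$w=N+\sum_d\bigl(1-\varphi(d)\bigr).\tag{1}$$
We use (1) for the weight counts below. In particular, making one more end flush saves one unit.

The *slices* are the rectangles obtained by cutting horizontally from every reflex vertex. A door between slices has at most one flush end. It is a *left* or *right* door according to that end, and a *free* door if it has none.

A disc of weight at most 3 is a simple polygon. Indeed, it has at most two reflex vertices, so after a rotation no horizontal edge has two reflex ends. Then no side of a slice carries two doors, and the slices lie one above another.

We also use the following observation.

**(S)** Cut a disc of weight $p$ vertically, from an inner point of a horizontal edge until the boundary is met. This adds at most four vertices. So the right part has some weight $t\in[1,p]$, and the left part has weight at most $p+1-t$.

### Stacks

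A *wall* is a vertical edge. We describe everything for a wall on the line $x=0$ with the domain to its right, and use reflected versions freely.

List the slices along the wall from top to bottom. Consecutive ones are joined by left doors. If the top left corner of the first lies in a free door, put the slice behind that door at the head of the list and call it a *cap*. Do the same at the bottom.

This list is the *stack* of the wall. Its entries are *members*, and the doors between consecutive members are *gaps*. Each gap starts at $x=0$. A door containing a corner of a slice is a gap at one of that slice's two walls. Hence every door is a gap of some stack.

The doors of a non-cap member that are not gaps are its *outer* doors. A non-cap member is *trivial* if it has no outer door. It is *regular* if it has outer doors and none touches the wall. All other members, including caps, are *singular*. A singular member is first or last in the stack. If it is not a cap, then its whole top or bottom side, respectively, is a right door, called its *spanning door*.

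A member is *pendant* if cutting its gaps separates it from all other members. Otherwise it is *cyclic*. The *load* of a pendant member is the size of the part so separated, plus 1 if the member is a cap.

Similarly, the *sides* of a separating gap are the sizes of the two parts, with 1 added on the cap's side if the gap is free. By (1), the two sides sum to $\sigma$.

Call $s$ *feasible* if the domain can be cut into two domains of sizes at most $s$ and at most $\sigma-s$. The sides of a separating gap are feasible.

### Cuts along a stack

A *run* is a sequence $I$ of consecutive regular members. Its *flanks* are the members immediately before and after it, and the gaps leading to them are its *bounding gaps*. A run is pendant if all its members are, and its load is then the sum of their loads.

Let $x_1>0$ be the smallest abscissa on an outer door of $I$. Each member of $I$ has an outer door, so each has width greater than $x_1$. An outer door starting at $x_1$ therefore lies on top of the first member or on the bottom of the last. Consequently, if there are two flanks, the shorter bounding gap has length $x_0<x_1$.

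To *shave* $I$ at $x\le x_1$, cut vertically through $I$ at abscissa $x$, and cut the parts of the bounding gaps to the right of $x$. The rectangle left of the cut, called the *strip*, stays glued to the flanks. There are two basic cuts.

* **Shaving at $x_1$.** An outer door gains a flush end, so the right part loses at least one unit of weight. The strip adds at most one unit to the flanks.
* **Detaching.** If there is one flank, cut the bounding gap. (This also applies to a singular member.) If there are two, shave at $x_0$. The shorter gap gains a flush end, which pays for the strip, so neither side gains weight. If the two gaps have equal length, the flanks save a further unit.

**Lemma 1.** Let $I$ be a pendant run or a pendant singular member, with load $b$ and at least one flank.

(a) Both $b$ and $b-1$ are feasible.

(b) Suppose $I$ is a run with two flanks. If the bounding gaps have equal length, or the flank at the longer one is trivial, then $b+1$ is feasible.

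*Proof.* (a) For a run, use the two basic cuts. For a cap, cutting its gap gives sizes $b-1$ and $\sigma-b$, which proves both claims.

For any other singular member, cutting its gap gives $b$. If the spanning door is its only outer door, cutting that door gives $b-1$. Otherwise let $x$ be the smallest abscissa on its other outer doors. Cut the member vertically at $x$, and cut the spanning door to the left of $x$. The right part gains a flush end and the rest gains one rectangle. This gives $b-1$.

(b) For equal gaps, detach $I$. Otherwise shave $I$ together with the trivial flank at $x_0$. The right part has size $b+1$. On the other side, the strip replaces the trivial flank and the shorter gap gains a flush end. That side has size at most $\sigma-b-1$. ∎

## 3. A minimal counterexample

Fix $j\ge2$. For $s\in\frac13\mathbb Z$, let $f(s)$ and $\rho(s)$ be the quotient and remainder of $3s+5$ on division by $3j+2$. Thus $f(s)\ge1$ exactly when $s\ge j-1$, and
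$$f(\sigma)=\left\lfloor\frac{3n+4h+4}{6j+4}\right\rfloor .$$
The upper bounds in Theorem A, and in Theorem B for $k=2j$, follow from the next statement.

**Main Claim.** Let $P$ be any domain if $j=2$, and a simple polygon if $j\ge3$. Then $P$ can be cut into at most $\max\{1,f(\sigma)\}$ discs of weight at most $2j-1$.

Our cuts are simple arcs, so they divide simple polygons into simple polygons. Let $P$ be a counterexample of minimum size $\sigma$.

Call $s$ *tame* if $s\in\{0,1,\dots,j-1\}$, or if $s\ge j$ and $\rho(s)\in\{3,4\}$. Loads and sides smaller than $j$ are integers, and hence tame. We record five facts.

**(F1)** *Every free door separates $P$, so caps are pendant.* Cutting a non-separating free door would give a smaller counterexample, of size $\sigma-2/3$.

**(F2)** *If $s$ is feasible and $s,\sigma-s\ge j-1$, then $\rho(s)+\rho(\sigma-s)\le4$.* Otherwise $f(s)+f(\sigma-s)\le f(\sigma)$, and minimality gives a partition of $P$.

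**(F3)** *Let $b$ be a load or a side. If $b$ and $b-1$ are feasible and $\sigma-b\ge j-1$, then $b$ is tame.* For $b\ge j$, (F2) gives $\rho(b-1)\le4$ and $\rho(b)=\rho(b-1)+3\le4$.

**(F4)** *If $j=2$ and $\rho(b)\in\{3,4\}$, then $P$ cannot be cut into two domains of sizes at most $b+1$ and $\sigma-b-2/3$.* Indeed $\rho(b+1)\ge6$, so $f(b+1)+f(\sigma-b-2/3)\le(3\sigma+11-6)/8$.

**(F5)** *Let $a,b$ be tame with $a+b\ge j$. If $\min\{a,b\}<j$, then $\rho(a+b)\ge3$. Otherwise $\rho(a+b)=\rho(a)+\rho(b)-5\ge1$.* If $a,b<j$, then $\rho(a+b)=3+3(a+b-j)$. If $b<j\le a$, then $\rho(a+b)=\rho(a)+3b\le3j+1$. The last case is immediate from the definition.

Cyclic members occur only when $h>0$, so the next lemma concerns $j=2$.

**Lemma 2.** (a) No pendant regular member is adjacent in its stack to a cyclic member.

(b) If the member below a separating gap is cyclic, then the upper side $\alpha$ satisfies $\rho(\alpha)\notin\{3,4\}$.

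*Proof.* (a) Let $R$ be pendant and regular, directly above a cyclic member $E$. The load $b$ of $R$ is at least 2, and is tame by Lemma 1 and (F3).

Since $E$ is cyclic and $R$ is pendant, some path joins $E$ to a third member without using a gap. If $E$ is regular, detach the run $(R,E)$. If $E$ is singular, it is last, and we cut the gap above $R$. In both cases the path keeps the result $P_1$ connected. It has one hole fewer, so its size is $\sigma_1\le\sigma+1/3$.

In $P_1$, the pair $R,E$ is a whole stack, and $E$ is pendant with load $\sigma_1-b$. Lemma 1(a) gives parts of sizes at most $\sigma_1-b-1$ and $b+1$. This contradicts (F4).

(b) Let $E$ be the cyclic member. Its upper gap separates, so it also has a lower gap, which is non-separating and hence a left door. In particular $E$ is regular.

Shave $E$ at $x_1$ and cut the rest of its lower gap. The upper part, including the strip, has size at most $\alpha+1$. The lower part stays connected because $E$ is cyclic. It loses one hole and at least one unit of weight, so its size is at most $\sigma-\alpha-2/3$. Apply (F4). ∎

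**Lemma 3.** Suppose a separating gap has both sides at least $j$, and the member below it is pendant. Let $I$ be the maximal pendant run going down from the gap, possibly empty. Write the lower side as $b+\gamma$, where $b$ is the load of $I$. Then $b$ and $\gamma$ are tame. The member following $I$, if there is one, is pendant and is trivial or singular.

*Proof.* The last statement follows from maximality and Lemma 2(a). The number $b$ is zero, or is tame by Lemma 1(a) and (F3).

If $\gamma\le1$, then $\gamma$ is tame. Otherwise $\gamma$ and $\gamma-1$ are feasible: use the two gaps of the following member if it is trivial, and Lemma 1(a) if it is singular. Now apply (F3). ∎

**Proposition 4.** If a separating gap of $P$ has both sides at least $j$, then both members adjacent to it are cyclic.

*Proof.* First observe:

$(*)$ *Neither side of such a gap has $\rho=4$.*

If one side did, the adjacent member on the other side would be pendant by Lemma 2(b). That other side would have $\rho\ge1$ by Lemma 3 and (F5), contradicting (F2).

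Now suppose exactly one adjacent member is pendant. It is not regular, by Lemma 2(a). So its side is tame by Lemma 3, contradicting Lemma 2(b).

Thus we may assume both are pendant. Apply Lemma 3 upwards and downwards, and let $I$ be the union of the two runs. Write $\sigma=\alpha+b+\gamma$, where $b$ is the load of $I$, and $\alpha,\gamma$ are the tame remainders above and below.

If $\alpha,\gamma<j$, then both sides of the gap have $\rho\ge3$ by (F5), contradicting (F2). So assume $\gamma\ge j$. Then $b$ is tame by Lemma 1(a) and (F3). Also $\alpha+b\ge j$, and (F2) gives $\rho(\alpha+b)\le4-\rho(\gamma)\le1$. By (F5),
$$\alpha,b,\gamma\ge j,\qquad\rho(\alpha)=\rho(b)=\rho(\gamma)=3 .$$
For integers $1\le t\le j-1$ we have $\rho(\alpha+t)=\rho(b+t)=3+3t\ge6$. Hence, by (F2),
$$\text{neither }\alpha+t\text{ nor }b+t\text{ is feasible for }1\le t\le j-1.\tag{2}$$

The run $I$ is nonempty and has two flanks. By symmetry, let the upper bounding gap have length $x_0$ and the lower one length $y\ge x_0$. By (2) and Lemma 1(b), we have $y>x_0$ and the lower flank $T$ is singular.

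If $T$ is a cap, let $d$ be its gap and put $I'=I$. Otherwise let $d$ be its spanning door and put $I'=I\cup\{T\}$. In both cases $d$ lies on the bottom of $I'$ and separates $P$.

*Case 1: $y>x_1$.* Cut vertically through $I'$ at $x_1$, and cut $d$ to the left of $x_1$. The upper part gains a strip, so it has size at most $\alpha+1$. The other part gains a flush end at $x_1$, so it has size at most $b+\gamma-1$. This contradicts (2).

*Case 2: $x_0<y\le x_1$.* All members of $I$ are wider than $y$. So if $T$ is not a cap, it has width $y$, and $d$ is its only outer door. In either case $d$ spans $[0,y]$, and the slice $S$ below $d$ has its right side at $x=y$. The part $B$ below $d$ has size $\gamma-1$.

The door $d$ is a gap at the right wall of $S$, with sides $\gamma-1$ and $\alpha+b+1$. Since $\rho(\alpha+b+1)=4$, statement $(*)$ forces $\gamma-1<j$. Thus $\gamma=j$, and $B$ is a disc of weight $j-1$.

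Cut vertically at $x_0$ through $I'$, and continue into $B$ until the boundary is met. By (S), $B$ splits into a right part of weight $t\in[1,j-1]$ and a left part of weight at most $j-t$. Both halves of $d$ are now flush at $x_0$.

The whole right part therefore has size at most $b+t$. On the left, the new flush end of the upper gap pays for the strip, so the size is at most $\alpha+j-t=\sigma-b-t$. This contradicts (2). ∎

## 4. Discs

A door of a slice $R$ is *floating* if it contains no corner of $R$. Floating doors are free. The *right gaps* of $R$ are its gaps at its right wall, and left gaps are defined likewise. If a door separates a disc from $R$, its *load* is the weight of that disc, plus 1 if the door is free.

The next two lemmas hold for every $j\ge2$ and do not use minimality.

**Lemma 5.** Let $R$ be a slice of a domain of size $\sigma$. Suppose its floating doors and right gaps all cut off discs, and that

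* each floating door has load at most $j$;
* the right gaps have total load $r\le j-1$;
* the floating doors and right gaps together have load at least $j+1$.

Then the domain can be cut into a disc of weight at most $2j-1$ and a domain of size at most $\sigma-j-1$.

*Proof.* An *event* is the abscissa of an end of a floating door. For an event $x$, let $\kappa(x)$ and $\lambda(x)$ count the floating doors whose left end, respectively right end, is at $x$. Let $\tau(x)$ be $r$ plus the loads of the floating doors whose right end exceeds $x$.

Take the largest event $x$ with $\tau(x)+\lambda(x)\ge j+1$. It exists because the smallest event qualifies. Write $\kappa=\kappa(x)$ and $\lambda=\lambda(x)$. At most one floating door has $x$ in its interior. Let $g$ be its load, or $0$ if there is none, and put $\mu=\tau(x)-g$.

Cut $R$ vertically at $x$. Give the right part the right gaps and the floating doors lying right of $x$. Give the left part the other non-floating doors and the floating doors lying left of $x$. Whenever a door is given to one part, cut its portion along the other part.

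A floating door straddling $x$ can be given to the left ($\theta=0$), given to the right ($\theta=g$), or have its disc split by (S) (some $\theta\in[1,g-1]$). By (1), the right part is a disc of weight at most $\mu+\theta+1-\kappa$, and the left part has size at most $\sigma-(\mu+\theta+\lambda)$.

Suppose $\mu+\lambda\le j$. Since $1-\kappa\le\lambda$, it suffices to put $\mu+\theta+\lambda$ in $[j+1,2j-1]$. The choice $\theta=g$ does this unless $\mu+\lambda=g=j$. In that case, splitting the disc does it.

Suppose instead $\mu+\lambda\ge j+1$, and take $\theta=0$. We are done if $\mu+1-\kappa\le2j-1$. This holds if $x$ is the largest event, since then $\mu=r$.

Otherwise let $x'$ be the next event, so $\tau(x')+\lambda(x')\le j$. Every door counted in $\mu$ but not in $\tau(x')$ spans exactly $[x,x']$. There are at most two such doors.

* If there is none, then $\mu+1-\kappa\le j+1\le2j-1$.
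* If there is one, then $\tau(x')\le j-1$ and $\kappa\ge1$, so $\mu+1-\kappa\le2j-1$.
* If there are two, with loads $g_1,g_2$, then $\tau(x')\le j-2$ and $\kappa=2$. We are done unless $\tau(x')+g_1+g_2\ge2j+1$, in which case $j+1\le\tau(x')+g_1\le2j-2$. Then cut between $x$ and $x'$ instead, giving the first door to the right and the second to the left. The parts have sizes at most $\tau(x')+g_1+1$ and $\sigma-\tau(x')-g_1$, as required. ∎

**Lemma 6.** Suppose a disc has weight $w\ge2j+1$ and no gap has both sides at least $j$. Then it can be cut into discs of weights at most $2j-1$ and $w-j-1$.

*Proof.* Each door cuts off a part of weight at most $j-1$. Direct the door away from such a part, and let $R$ be a sink in the tree of slices. All doors of $R$ have load at most $j$. Its left and right gaps have load at most $j-1$, since load $j$ would give sides $j$ and $w-j$.

The total load $r$ of the right gaps is thus at most $2j-2$. If $r\ge j$, then $R$ has two right gaps, and at that wall it is a regular member of load $w-r$. By Lemma 1(a), both $r$ and $r+1$ are feasible. One of them lies in $[j+1,2j-1]$, and we are done.

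So assume $r\le j-1$, and likewise for the left gaps. By (1), the loads of all doors of $R$ sum to $w-1$. The floating doors and right gaps therefore have total load at least $w-j\ge j+1$. Apply Lemma 5. ∎

**The counterexample $P$ is not a disc.** Suppose it is. Then $w\ge2j$, so $f(w)\ge2$. If $w=2j$, cutting any door gives two permitted discs. Otherwise Lemma 6 applies, by Proposition 4. Since $1+\max\{1,f(w-j-1)\}\le f(w)$, minimality gives a partition of $P$. This proves the Main Claim for $j\ge3$.

**The upper bound for odd $k=2j+1$, $j\ge1$.** Pieces may now have weight $2j$, and the bound is $\max\{1,\lfloor(w+1)/(j+1)\rfloor\}$. A minimal counterexample has $w\ge2j+1$.

Every feasible $s$ with $s,w-s\ge j$ satisfies $s\equiv j\pmod{j+1}$, since otherwise induction applies. So if $b$ and $b-1$ are feasible and $w-b\ge j$, then $b\le j$.

Suppose a gap has both sides at least $j$. The proof of Lemma 3, with the preceding sentence in place of (F3), writes each side as a sum of two numbers at most $j$. By the congruence both sides equal $j$, contradicting $w\ge2j+1$.

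For $j=1$ this means there are no doors, which is absurd. For $j\ge2$, Lemma 6 and induction finish the proof.

## 5. Holes

It remains to treat a minimal counterexample $P$ with $j=2$ and $h\ge1$.

Define a graph $\Gamma$ as follows. Each slice has a left node and a right node, joined by its *slice edge*. A left door joins the left nodes of its two slices, and a right door joins their right nodes. The maximum degree is at most 3, and the nodes along a wall form a path.

Contracting the slice edges gives the adjacency graph of the slices without the free doors. By (F1), those doors lie on no cycle. Hence:

* $\Gamma$ contains a cycle;
* a left or right door separates $P$ exactly when it is a bridge of $\Gamma$;
* a slice is cyclic at either of its own walls exactly when its slice edge lies on a cycle of $\Gamma$.

### Step 1. Cyclic slices have no free doors

Let $d$ be a free door of a cyclic slice $R$. The part on $R$'s side of $d$ has a hole, so its size exceeds 2. If $d$ contained a corner of $R$, it would lead to a cap of load at least 2, contradicting Proposition 4.

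So $d$ is floating, and $R$ is a cap in a stack of the slice behind $d$. By Proposition 4, the part behind $d$ is a rectangle. Thus every free door of $R$ is floating and has load 2.

Detach $R$ at its right wall. The result $P_1$ is connected and has size at most $\sigma+1/3$. In it, $R$ has no right gaps. If $R$ has at least two floating doors, apply Lemma 5. If it has one, it is a pendant regular member of load 3 at its left wall, and we apply Lemma 1(a). Either way we get parts of sizes at most 3 and $\sigma-8/3$. This contradicts (F4) with $b=2$.

### Step 2. The structure of $P$

A *block* is a 2-edge-connected component of $\Gamma$ containing a cycle. As degrees are at most 3, blocks are 2-connected. For a block $C$, a *$C$-slice* is a slice whose slice edge lies in $C$.

A wall meeting $C$ has at least two $C$-slices. The block contains exactly the part of the wall's path from the first to the last of them.

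*Every other member between these two is trivial.* Such a member is pendant, and it is not singular because it has two gaps. If it is regular, extend it to a maximal pendant run, of load $b\ge2$. By Lemma 2(a), both flanks are trivial. By Lemma 1, the numbers $b-1$, $b$ and $b+1$ are all feasible. Then (F3) gives $\rho(b+1)\ge6$, contradicting (F2).

Next consider the gap above the first $C$-slice, if there is one. It is not free by Step 1, and it is a bridge of $\Gamma$. Its lower side exceeds 2. By Proposition 4, either the part above it is a single slice, or the member above it is cyclic and so belongs to another block. In the second case call the gap a *link*. The same applies below the last $C$-slice.

The *cell* of $C$ consists of the $C$-slices and the trivial slices just found at its walls. Only links leave a cell, and links separate $P$. So the cells cover $P$ and are joined in a tree.

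Choose a cell $Q$ with at most one link. Let it have block $C$, $N$ slices and $h_Q\ge1$ holes. It has no free doors, so
$$N=w(Q)\ge3h_Q+1.\tag{3}$$

Call each slice of $Q$ an *item*. If $Q$ has a link, regard everything beyond it as one further item $O$. We have shown:

**(H)** Each item is either a $C$-slice or *hangs* at a node of degree 2 in $C$. Hanging means that the third edge at the node is a bridge of $\Gamma$, and that this item is the only one on or beyond that bridge.

### Step 3. Removing ears

From now on we keep the current rectangles and the labels "left" and "right", even if a door becomes flush at both ends. Formula (1) still applies.

We can sever a door edge of $C$ by cutting the door. We can also sever the slice edge of a rectangle $R$ at either node, provided $R$ still has a door at its other node. To see this, consider the left node. If it has one door, cut that door.

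If it has two doors, one of them shares a side of $R$ with a right door. So the shorter has length $x$ less than the width of $R$, and the rectangle behind it has width exactly $x$. Shave $R$ at $x$ and merge the strip into that rectangle. The two left doors become a single left door joining the two neighbours. The number of rectangles and all other doors are unchanged.

Choose a cycle $Z$ of $C$, passing through the node where $O$ hangs if $O$ exists. By Whitney's ear decomposition [10], $C$ is built from $Z$ by successively adding paths (ears) with distinct ends and new inner nodes. We remove these ears in reverse order, maintaining (H).

The inner nodes of the last ear have degree 2 in $C$. List, in their order along the ear, its slices and the items hanging at its inner nodes. None of these is $O$. The operations above can sever the ear between any two consecutive items, and at either end.

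Suppose there are $3q+r$ items, with $0\le r\le2$. Cut out $q$ consecutive triples, leaving at the two ends
$$(0,0),\quad(1,0),\quad\text{or}\quad(1,1)$$
items for $r=0,1,2$ respectively. If $q=0$, this is a single cut. The cuts are three items apart, so a slice severed at one node retains a door at the other, as required.

Each triple consists of three rectangles joined by two doors, each with a flush end. It is therefore a disc of weight at most 3. An item left at an end now hangs at that end node, whose degree in $C$ has dropped from 3 to 2. If a slice edge was severed at an end node, that node is suppressed, which does not affect the remaining ear decomposition. Thus (H) is maintained.

Eventually only $Z$ remains, and it contains at least two slices.

*Suppose there is no link.* Then $P=Q$. If $W$ items remain, cut $Z$ into $\lceil W/3\rceil$ consecutive groups of two or three items, making one cut if $W\le3$. In total $P$ is cut into $t+1=\lceil N/3\rceil$ discs of weight at most 3. Here $N\ge3t+1$, and $t\ge h$ by (3). Therefore
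$$3\sigma+5=3N-h+5\ge8(t+1),$$
so $P$ is not a counterexample.

*Suppose there is a link.* Sever $Z$ just after $O$. From there, cut off consecutive triples until at most two slices remain, attached to $O$. Every slice of $Q$ lies in a group of at least two items, so these cuts are permitted.

Altogether we have removed $t=\lfloor N/3\rfloor$ discs of weight at most 3, and $t\ge h_Q\ge1$ by (3). The remaining domain has weight at most $w-3t$ and has $h-h_Q$ holes. Its size is at most
$$\sigma-3t+h_Q/3\le\sigma-8t/3 .$$
By minimality it needs at most $f(\sigma)-t$ discs. Again $P$ is not a counterexample.

This proves the Main Claim, and with it all the upper bounds. ∎

## 6. Sharpness

We use tree-shaped polygons made of long axis-parallel corridors of width 1. Corridors end at *tips* (dead ends), bends, T-junctions or *pinwheels*. A pinwheel is a translate of the square $[0,3]^2$ with four corridors leaving it:

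* north over $x\in[2,3]$, and south over $x\in[0,1]$;
* east over $y\in[0,1]$, and west over $y\in[2,3]$.

A pinwheel contributes four vertices. Each tip, bend or T-junction contributes two. Any such tree can be drawn without overlaps by letting corridor lengths decrease rapidly away from a root.

An *arm of length $i$* consists of $i$ corridors joined by bends and ending in a tip. It contributes $2i$ vertices. The *room* of a tip is the last unit square of its corridor. The *distance* between two tips is the number of corridors on the path between them, where corridors continuing straight through T-junctions count as one.

**Lemma 7.** A piece with at most $2k$ vertices cannot meet the interiors of the rooms of two tips at distance at least $k$.

*Proof.* Suppose it does. Choose a cross-section in each of $k$ straight stretches between the rooms, avoiding the vertices of the piece. Each cross-section is crossed by at least two edges of the piece. No axis-parallel segment in the polygon crosses two of them, so these are $2k$ distinct edges. The piece also has an edge across the corridor at its farthest point inside the first room. This is a further edge, a contradiction. ∎

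So $p$ tips at pairwise distance at least $k$ force $p$ pieces. For each $p\ge2$ we construct such a polygon with the least even $n$ satisfying $g_k(n)\ge p$. Larger $n$ are obtained by lengthening an arm.

**Odd $k=2j+1$.** Attach $p$ arms of length $j$ perpendicularly to a straight corridor, the outer two by bends and the others by T-junctions. All distances equal $k$, and $n=(k+1)p$.

**Even $k=2j$.** Write $p=3q+1+e$ with $0\le e\le2$. The required number of vertices is $n=2jp+4q+2e$.

For $q\ge1$, take a row of $q$ pinwheels. Join consecutive ones by a straight passage, from which an arm of length $j-1$ branches at a T-junction. Put arms of length $j$ at the other $2q+2$ exits. On $e$ of these arms, let a further arm of length $j$ branch from the first corridor.

For $p=2$, take a staircase of $2j$ corridors. For $p=3$, add an arm of length $j$ to its $j$-th corridor.

In each case there are $p$ tips at pairwise distance at least $2j$, and $2jp+4q+2e$ vertices. This completes Theorem B.

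**Holes.** Given an even $n\ge4h+4$, put $n_0=n-4h$ and $p=\lfloor(3n_0+4)/16\rfloor$. Take the example with $k=4$ and $n_0$ vertices. If $p=1$, take any staircase corridor with $n_0$ vertices. Inside one room place $h$ rectangular holes, with no two of their sides collinear.

We use the classical fact that an orthogonal polygon with no axis-parallel chord between two reflex vertices cannot be partitioned into fewer than $n/2+h-1$ rectangles (see [2, §3]). For the perforated room this number is $3h+1$.

Each piece with at most 8 vertices splits into at most three rectangles, so at least $h+1$ pieces meet the interior of this room. By Lemma 7, the other rooms need $p-1$ further pieces. The total is at least
$$p+h=\left\lfloor\frac{3n+4h+4}{16}\right\rfloor .$$
This completes Theorem A. ∎
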